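\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Heat kernels of direction-dependent type]
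{A short proof of the heat kernel estimates for Markov processes of direction-dependent type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang and Kassmann obtained sharp two-sided heat kernel bounds for symmetric Markov
processes with measurable coefficients that jump along some coordinate axes and diffuse
in the other directions. We give a short proof of their theorem. The upper bound is
obtained in one step, by expanding the semigroup in the number of long jumps and
smoothing on the longest time interval between them. The lower bound and the continuity
of the kernel are then deduced directly, with no appeal to a regularity theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A heat kernel estimate is called robust if it survives bounded measurable changes of the
coefficients. The model is Aronson's theorem \cite{Aro68}: the heat kernel of a uniformly
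elliptic operator in divergence form lies between two Gaussian kernels. The corresponding
statement for the isotropic stable process goes back to \cite{BaLe02,ChKu03}.

Kang and Kassmann \cite{KaKa21} proved robustness for the operator
\[
-\sum_{i=1}^d(-\partial_i^2)^{\alpha/2}+\sum_{i=d+1}^{d+n}\partial_i^2 ,
\]
whose heat kernel is a product of one-dimensional stable and Gaussian kernels. Once the
coefficients vary, the coordinates are no longer independent. Moreover, the jump measure
is singular, so that a typical distant point is reached by several long jumps rather than
by one. In \cite{KaKa21} these difficulties are met by a long iteration that raises the
decay exponents step by step. The purpose of this article is to prove the same theorem
without that iteration.

\subsection*{Main result}
Fix $d,n\in\N$, $\alpha\in(0,2)$ and $\kappa\ge1$. Points of $\R^{d+n}$ are written as
$x=(x^1,\dots,x^{d+n})=(x',\wt x)\in\R^d\times\R^n$. The unit vectors are $\e^i$, and
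$\wt\nabla$ is the gradient with respect to $\wt x$. Let $J(x,y)=J(y,x)$ be a Borel
function and let $A(x)$ be a Borel field of symmetric $n\times n$ matrices such that
\begin{equation}\label{eq:ass}
\frac{\kappa^{-1}}{|h|^{1+\alpha}}\le J(x,x+h\e^i)\le\frac{\kappa}{|h|^{1+\alpha}},
\qquad
\kappa^{-1}|\xi|^2\le \xi\cdot A(x)\xi\le\kappa|\xi|^2
\end{equation}
for all $x\in\R^{d+n}$, $h\ne0$, $1\le i\le d$ and $\xi\in\R^n$. Define the measure
$J(x,\mathrm{d}y)$ by
\[
\int f(y)J(x,\mathrm{d}y)=\sum_{i=1}^d\int_\R f(x+h\e^i)J(x,x+h\e^i)\rd h .
\]
Then $J(x,\mathrm{d}y)\rd x$ is symmetric. We consider the form
\begin{equation}\label{eq:form}
\cE(u,v)=\iint\big(u(y)-u(x)\big)\big(v(y)-v(x)\big)J(x,\mathrm{d}y)\rd x
+\int\wt\nabla u\cdot A\wt\nabla v\rd x
\end{equation}
on $\cF=\{u\in L^2(\R^{d+n}):\wt\nabla u\in L^2,\ \cE(u,u)<\infty\}$. This is the setting
of \cite{KaKa21}, where $A$ is completed by zeros to a matrix of size $d+n$.

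\begin{theorem}[{\cite[Theorem 1.1]{KaKa21}}]\label{thm:main}
Assume \eqref{eq:ass}. Then $(\cE,\cF)$ is associated with a conservative Hunt process
that can be started at every point of $\R^{d+n}$. The process has a transition density
$p_t(x,y)$ that is continuous on $(0,\infty)\times\R^{d+n}\times\R^{d+n}$. There is
$C=C(d,n,\alpha,\kappa)\ge1$ such that, for all $t>0$ and $x,y\in\R^{d+n}$,
\begin{equation}\label{eq:main}
C^{-1}\Phi_t(x-y)\exp\Big(-\frac{C|\wt x-\wt y|^2}{t}\Big)\le p_t(x,y)\le
C\,\Phi_t(x-y)\exp\Big(-\frac{|\wt x-\wt y|^2}{Ct}\Big),
\end{equation}
where
\[
\Phi_t(z)=t^{-d/\alpha-n/2}\prod_{i=1}^d\Big(1\wedge\frac{t^{1/\alpha}}{|z^i|}\Big)^{1+\alpha}.
\]
\end{theorem}

Here is the idea of the upper bound. By scaling we may take $t=1$. Let $Q_s$ be the
semigroup without jumps longer than $1$, and let $K$ be the operator that performs these
jumps. The full semigroup is a superposition of products
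\[
Q_{s_0}KQ_{s_1}\cdots KQ_{s_k},\qquad s_0+\dots+s_k=1 .
\]
The operator $K$ has no density, but none is needed. One of the times $s_j$ is at least
$1/(k+1)$, and the factor $Q_{s_j}$ provides a bounded density at a cost polynomial in
$k$. From all other factors we only need that they map the weight
$w(x)=\prod_i(1+|x^i|)^{-1-\alpha}$ below a multiple of itself. For $K$ this is a
one-dimensional convolution inequality. The Gaussian factor passes through the product
because $K$ does not move $\wt x$.

The only heat kernel estimate that we import is the general theorem of Carlen, Kusuoka and
Stroock, Theorem \ref{thm:CKS} below, which is also the starting point of \cite{KaKa21}.
Otherwise we use textbook facts on Dirichlet forms and semigroups, the Efron--Stein
inequality and the Gaussian Poincar\'e inequality.

\subsection*{Extensions}
The argument does not need the jump coordinates to be one-dimensional or to share the same
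index $\alpha$. Remark \ref{rem:blocks} lists the changes for blocks of coordinates with
different indices. This covers \cite[Theorem 1.2]{KaKa21} as well.

\subsection*{Notation}
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on
$d,n,\alpha,\kappa$ and may change from line to line. We write $f\asymp g$ if
$cg\le f\le Cg$, and $\la f,g\ra=\int fg\rd x$. Set
\[
\nu=\frac d\alpha+\frac n2,\qquad \delta_tx=(t^{1/\alpha}x',t^{1/2}\wt x),\qquad
\rho(x)=|x'|^{\alpha/2}+|\wt x| .
\]
The function $\rho$ is subadditive and $\rho(\delta_tx)=\sqrt t\,\rho(x)$. The ball
$U(x,r)=\{y:\rho(y-x)<r\}$ has volume $cr^{2\nu}$. Until the continuous kernel is
constructed in Proposition \ref{prop:feller}, relations between functions or kernels hold
almost everywhere for each fixed time.

\subsection*{Related results}
For pure jump processes along the axes, Xu \cite{Xu13} proved the sharp lower bound and a
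non-sharp upper bound. The sharp upper bound is due to Kassmann, Kim and Kumagai
\cite{KKK22}, who introduced a self-improving scheme based on exit times; see \cite{KiWa22}
for more general jump intensities. The proof in \cite{KaKa21} runs this scheme twice, first
without and then with the Gaussian factor, and takes the H\"older continuity of the kernel
from \cite{CKW19}. We know of no other proof of Theorem \ref{thm:main}. No result of these
five papers is used below.

Most of our tools are classical. The removal of long jumps is due to Meyer \cite{Mey75}.
It is applied to upper bounds in \cite{BGK09,BBCK09}, where one stops at the first long
jump and uses that the long jumps have a bounded density. For L\'evy processes, summing
over all long jumps by means of convolution inequalities is a familiar method, see for
instance \cite{KaSz17}. What we add is the combination of the full expansion with weighted
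bounds and with smoothing on the longest interval. It requires neither a jump density nor
translation invariance.

The proof of conservativeness follows the method of Gaffney \cite{Gaf59}. The
near-diagonal lower bound is Nash's logarithmic argument \cite{Nas58,FaSt86}; its nonlocal
form, with the function $\log(u/\phi)$, is taken from \cite{BBCK09}. The idea of deriving
continuity from an overlap estimate and a moment bound is also in \cite{Nas58}. The
off-diagonal lower bound uses chaining and one jump per coordinate, as do
\cite{Xu13,KaKa21}.

\subsection*{Organization of the article}
Section \ref{sec:aux} introduces the truncated semigroup and the expansion. The upper bound
is proved in Section \ref{sec:upper}. Section \ref{sec:near} contains the near-diagonal
lower bound, the continuity of the kernel and the construction of the process. Section
\ref{sec:lower} completes the proof with the off-diagonal lower bound.

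\section{Auxiliary results}\label{sec:aux}

By Plancherel's theorem, $\cE(u,u)\asymp\int\sigma(\xi)|\hat u(\xi)|^2\rd\xi$ with
$\sigma(\xi)=\sum_{i\le d}|\xi^i|^\alpha+|\wt\xi|^2$. Hence $(\cE,\cF)$ is a regular
Dirichlet form and $H^1(\R^{d+n})\subset\cF$. Let $P_t$ be its semigroup. Since
$|\{\sigma\le r\}|=Cr^\nu$, we have $\|u\|_2^2\le Cr^\nu\|u\|_1^2+Cr^{-1}\cE(u,u)$ for all
$r>0$. Optimizing in $r$ gives the Nash inequality
\begin{equation}\label{eq:nash}
\|u\|_2^{2+2/\nu}\le C\,\cE(u,u)\,\|u\|_1^{2/\nu}.
\end{equation}
Recall that $uF(v)\in\cF$ whenever $u,v\in\cF$ are bounded and $F$ is Lipschitz. We apply
formula \eqref{eq:form} also to functions in $\cF+\R$; constants do not contribute to it.

The class of coefficients satisfying \eqref{eq:ass} is invariant under translations. It is
also invariant under the passage to $r^{1+1/\alpha}J(\delta_rx,\delta_ry)$ and
$A(\delta_rx)$, where $r>0$. By a change of variables, the semigroup of the new form
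satisfies $P^{(r)}_t(f\circ\delta_r)=(P_{rt}f)\circ\delta_r$. In terms of kernels,
\begin{equation}\label{eq:scaling}
p^{(r)}_t(x,y)=r^\nu p_{rt}(\delta_rx,\delta_ry).
\end{equation}
Each bound in \eqref{eq:main} therefore needs to be proved at a single time only.

Let $\cE_0$ be the form \eqref{eq:form} with the double integral restricted to
$|x-y|\le1$. Put $\lambda=4\kappa d/\alpha$ and
\[
Kf(x)=\lambda f(x)+2\int_{|y-x|>1}\big(f(y)-f(x)\big)J(x,\mathrm{d}y).
\]
Since $2J(x,\{y:|y-x|>1\})\le\lambda$, the operator $K$ is given by a non-negative
symmetric kernel $K(x,\mathrm{d}y)$ of total mass $\lambda$, carried by
$\{y:\wt y=\wt x\}$. In particular it respects equality almost everywhere and is bounded
on $L^2$. By symmetry of $J$,
\[
\cE(u,v)=\cE_0(u,v)+\la(\lambda-K)u,v\ra .
\]
Thus $(\cE_0,\cF)$ is a regular Dirichlet form too. If $Q_t$ denotes its semigroup, the
Dyson--Phillips series for a bounded perturbation of a generator \cite{Phi53} reads
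\begin{equation}\label{eq:dyson}
P_1=e^{-\lambda}\sum_{k=0}^\infty\int_{\Delta_k}Q_{s_0}KQ_{s_1}\cdots KQ_{s_k}\rd s .
\end{equation}
Here $\Delta_k=\{(s_0,\dots,s_k):s_j>0,\ \sum_js_j=1\}$ and
$\mathrm{d}s=\mathrm{d}s_1\cdots\mathrm{d}s_k$. The term with $k=0$ is $Q_1$. All terms
preserve positivity.

\begin{theorem}[{\cite[Theorem 3.25]{CKS87}; see also \cite[Theorem 1.2]{CKKW21}}]\label{thm:CKS}
Let $(\cD,\cF)$ be a regular symmetric Dirichlet form on $L^2(\R^{d+n})$ without killing
part, whose energy measures have densities $\Gamma_\cD(u)$. Assume that
\[
\|u\|_2^{2+2/\nu}\le C_0\big(\cD(u,u)+\|u\|_2^2\big)\|u\|_1^{2/\nu},\qquad u\in\cF\cap L^1 .
\]
Then the semigroup of $\cD$ has an integral kernel. For every $t>0$ and
$\psi\in\cF\cap C_c$, this kernel is bounded almost everywhere by
\[
C(\nu,C_0)\,t^{-\nu}\exp\big(t+2t\Lambda(\psi)^2-|\psi(x)-\psi(y)|\big),
\qquad
\Lambda(\psi)^2=\max_\pm\big\|e^{\mp2\psi}\Gamma_\cD(e^{\pm\psi})\big\|_\infty .
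\]
\end{theorem}

By \eqref{eq:nash} and the boundedness of $K$, the theorem applies to $\cE$ and to $\cE_0$.
So $P_t$ and $Q_t$ have symmetric kernels $p_t$ and $q_t$. The energy density of $\cE_0$ is
\[
\Gamma_0(u)(x)=\int_{|y-x|\le1}\big(u(y)-u(x)\big)^2J(x,\mathrm{d}y)
+\wt\nabla u(x)\cdot A(x)\wt\nabla u(x).
\]

\begin{lemma}\label{lem:q}
For $0<t\le1$,
\[
q_t(x,y)\le Ct^{-\nu}\exp\Big(-|x'-y'|-\frac{|\wt x-\wt y|^2}{8\kappa t}\Big).
\]
\end{lemma}

\begin{proof}
Take $\psi(z)=(r-|z'-a'|-b|\wt z-\wt a|)_+$ with rational $r,b>0$ and
$a\in\mathbb{Q}^{d+n}$. For $i\le d$ we have $|\psi(z+h\e^i)-\psi(z)|\le|h|$, and
$|\wt\nabla\psi|\le b$. Hence $\Lambda(\psi)^2\le C+\kappa b^2$ for the form $\cE_0$. Apply
Theorem \ref{thm:CKS} to this countable family, take $r$ large and let $a\to x$. For almost
all $(x,y)$ and all $b\ge0$ we get
\[
q_t(x,y)\le Ct^{-\nu}\exp\big(2\kappa tb^2-|x'-y'|-b|\wt x-\wt y|\big).
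\]
Now choose $b=|\wt x-\wt y|/(4\kappa t)$.
\end{proof}

\begin{lemma}\label{lem:cons}
$Q_t1=P_t1=1$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\phi(x)=e^{-|x|}$, so that $\Gamma_0(\phi)\le C\phi^2$. Let $\chi\in C_c^\infty$ with
$0\le\chi\le1$, and put $v=1-Q_t\chi$. Writing $v_x=v(x)$ and $\phi_x=\phi(x)$, we have
\begin{align*}
(v_y-v_x)(\phi_y^2v_y-\phi_x^2v_x)&=(\phi_yv_y-\phi_xv_x)^2-v_xv_y(\phi_y-\phi_x)^2,\\
\wt\nabla v\cdot A\wt\nabla(\phi^2v)&=\wt\nabla(\phi v)\cdot A\wt\nabla(\phi v)
-v^2\,\wt\nabla\phi\cdot A\wt\nabla\phi .
\end{align*}
With $2v_xv_y\le v_x^2+v_y^2$ and the symmetry of $J$, this gives
\[
\frac{\mathrm{d}}{\mathrm{d}t}\|\phi v\|_2^2=-2\cE_0(v,\phi^2v)
\le2\int v^2\,\Gamma_0(\phi)\rd x\le C\|\phi v\|_2^2 .
\]
Hence $\|\phi(1-Q_t\chi)\|_2\le e^{Ct}\|\phi(1-\chi)\|_2$, and $\chi\uparrow1$ yields
$Q_t1=1$. Since $K1=\lambda$, formula \eqref{eq:dyson} and monotone convergence give
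$P_11=e^{-\lambda}\sum_k\lambda^k/k!=1$. Other times follow by scaling.
\end{proof}

\section{Off-diagonal upper bound}\label{sec:upper}

Let $\omega(s)=(1+|s|)^{-1-\alpha}$ for $s\in\R$, and set
\[
w(x)=\prod_{i=1}^{d+n}\omega(x^i),\qquad w_z(x)=w(x-z).
\]
We have $\omega(s)\omega(h)\le\omega(s-h)$, and therefore $\omega*\omega\ge c\,\omega$.
Conversely $\omega*\omega\le C\omega$, because one of $|h|$ and $|s-h|$ is at least
$|s|/2$. Finally, $|h|^{-1-\alpha}\le C\omega(h)$ for $|h|>1$. Applying these facts in each
coordinate, we obtain
\begin{equation}\label{eq:w}
w_z(y)\le\frac{w_z(x)}{w(x-y)},\qquad
\int w_z(x)w_z(y)\rd z\asymp w(x-y),\qquad
Kw_z\le Cw_z .
\end{equation}

To keep track of the Gaussian factor, let $\beta=1/(32\kappa\nu)$ and let $\wh Q_t$ be the
operator with the symmetric kernel
\[
\wh q_t(x,y)=q_t(x,y)\exp\big(\beta|\wt x-\wt y|^2/t\big).
\]

\begin{lemma}\label{lem:hat}
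For $0<t\le1$,
\[
\text{\rm(i)}\quad \wh q_t(x,y)\le Ct^{-\nu}\int w_z(x)w_z(y)\rd z,
\qquad
\text{\rm(ii)}\quad \wh Q_tw_z\le Ct^{-1/2}w_z\quad\text{for all }z.
\]
\end{lemma}

\begin{proof}
Put $F(x,y)=\exp(\beta|\wt x-\wt y|^2/t)/w(x-y)\ge1$. Since $2\nu\beta=1/(16\kappa)$ and
$t\le1$, Lemma \ref{lem:q} gives
\[
q_t(x,y)F(x,y)^{2\nu}\le Ct^{-\nu}E(x-y),\qquad
E(z)=w(z)^{-2\nu}\exp\Big(-|z'|-\frac{|\wt z|^2}{16\kappa}\Big).
\]
The function $E$ is bounded and integrable. As $2\nu\ge1$, it follows that
$q_tF\le Ct^{-\nu}$, which is (i) in view of \eqref{eq:w}. For (ii) we use \eqref{eq:w} and
Jensen's inequality for the probability measure $q_t(x,y)\rd y$:
\[
\frac{\wh Q_tw_z(x)}{w_z(x)}\le\int q_t(x,y)F(x,y)\rd y
\le\Big(\int q_t(x,y)F(x,y)^{2\nu}\rd y\Big)^{1/(2\nu)}\le Ct^{-1/2}. \qedhere
\]
\end{proof}

The factor $t^{-1/2}$ in (ii) does no harm, since it is integrable at $0$.

\begin{theorem}\label{thm:upper}
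For every $t>0$, the upper bound in \eqref{eq:main} holds almost everywhere.
\end{theorem}

\begin{proof}
Let $f,g\ge0$ be bounded with compact support. Let $r\ge0$ be such that
$|\wt x-\wt y|\ge r$ whenever $f(x)g(y)\ne0$. Fix $k\ge0$ and $s\in\Delta_k$.

\emph{Step 1: the Gaussian factor.} The number $\la f,Q_{s_0}K\cdots KQ_{s_k}g\ra$ is the
integral of $f(x_0)g(y_k)$ over chains $x_0,y_0,\dots,x_k,y_k$. The step from $x_j$ to
$y_j$ has weight $q_{s_j}(x_j,y_j)\rd y_j$, and the step from $y_{j-1}$ to $x_j$ has weight
$K(y_{j-1},\mathrm{d}x_j)$. In particular $\wt x_j=\wt y_{j-1}$. Since $\sum_js_j=1$, the
Cauchy--Schwarz inequality shows that every contributing chain satisfies
\[
r^2\le\Big(\sum_{j=0}^k|\wt x_j-\wt y_j|\Big)^2\le\sum_{j=0}^k\frac{|\wt x_j-\wt y_j|^2}{s_j}.
\]
Therefore
\[
\la f,Q_{s_0}K\cdots KQ_{s_k}g\ra\le e^{-\beta r^2}\la f,\wh Q_{s_0}K\cdots K\wh Q_{s_k}g\ra .
\]

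\emph{Step 2: the longest interval.} Choose $j$ with $s_j\ge1/(k+1)$ and put
\[
T_1=\wh Q_{s_0}K\cdots\wh Q_{s_{j-1}}K,\qquad T_2=\wh Q_{s_k}K\cdots\wh Q_{s_{j+1}}K,
\]
where an empty product is the identity. All factors are symmetric, so that
$\wh Q_{s_0}K\cdots K\wh Q_{s_k}=T_1\wh Q_{s_j}T_2^*$. We apply Lemma \ref{lem:hat}(i) to
$\wh Q_{s_j}$. Then we apply Lemma \ref{lem:hat}(ii) and $Kw_z\le Cw_z$ to the factors of
$T_1$ and $T_2$. This gives
\begin{align*}
\la T_1^*f,\wh Q_{s_j}T_2^*g\ra
&\le C(k+1)^\nu\int\la f,T_1w_z\ra\,\la g,T_2w_z\ra\rd z\\
&\le C^{k+1}(k+1)^\nu\prod_{i\ne j}s_i^{-1/2}\int\la f,w_z\ra\,\la g,w_z\ra\rd z\\
&\le C^{k+1}\prod_{i=0}^ks_i^{-1/2}\iint f(x)g(y)w(x-y)\rd x\rd y .
\end{align*}
In the last line we used \eqref{eq:w}, $s_j\le1$ and $k+1\le2^k$.

\emph{Step 3: summation.} By Dirichlet's integral, with $\Gamma$ the Gamma function,
\[
\sum_{k=0}^\infty C^{k+1}\int_{\Delta_k}\prod_{i=0}^ks_i^{-1/2}\rd s
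=\sum_{k=0}^\infty\frac{(C\sqrt\pi)^{k+1}}{\Gamma\big((k+1)/2\big)}<\infty .
\]
Thus \eqref{eq:dyson} yields
$\la f,P_1g\ra\le Ce^{-\beta r^2}\iint f(x)g(y)w(x-y)\rd x\rd y$. Let $f$ and $g$ be
indicator functions of Euclidean balls of equal radius shrinking to $x$ and $y$. By
Lebesgue's differentiation theorem,
\[
p_1(x,y)\le Cw(x-y)\,e^{-\beta|\wt x-\wt y|^2}
\]
almost everywhere. Since $\omega(s)\asymp(1\wedge|s|^{-1})^{1+\alpha}$ and $\omega\le1$,
the claim follows from \eqref{eq:scaling}.
\end{proof}

\section{Near-diagonal lower bound and continuity}\label{sec:near}

In this section $\mu=\phi^2\rd x$ is the standard Gaussian measure on $\R^{d+n}$. Thus
$\phi(x)=\prod_i\phi_1(x^i)\le1$ with $\phi_1(a)=(2\pi)^{-1/4}e^{-a^2/4}$.

\begin{lemma}\label{lem:log}
Let $u=v+\eps$, where $v\in\cF$ is bounded and non-negative and $\eps>0$. Then
$g=\log(u/\phi)$ satisfies
\[
-\cE(u,\phi^2/u)\ge c\Var_\mu(g)-C .
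\]
\end{lemma}

\begin{proof}
Multiplying out, one checks that
\begin{align*}
-(u_y-u_x)\Big(\frac{\phi_y^2}{u_y}-\frac{\phi_x^2}{u_x}\Big)
&=\phi_x\phi_y\big(2\cosh(g_y-g_x)-2\big)-(\phi_y-\phi_x)^2,\\
-\wt\nabla u\cdot A\wt\nabla(\phi^2/u)
&=\phi^2\,\wt\nabla g\cdot A\wt\nabla g-\wt\nabla\phi\cdot A\wt\nabla\phi .
\end{align*}
Since $2\cosh s-2\ge s^2$ and $\cE(\phi,\phi)\le C$, we obtain
\begin{equation}\label{eq:picone}
-\cE(u,\phi^2/u)\ge\iint(g_y-g_x)^2\phi_x\phi_y\,J(x,\mathrm{d}y)\rd x
+\kappa^{-1}\int|\wt\nabla g|^2\rd\mu-C .
\end{equation}
Note that $g\in L^2(\mu)$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} states
that $\Var_\mu(g)\le\sum_i\int\Var_i(g)\rd\mu$, where $\Var_i$ is the variance in $x^i$
with the other coordinates fixed. For $i>d$, the one-dimensional Gaussian Poincar\'e
inequality \cite[Theorem 3.20]{BLM13} gives
$\int\Var_i(g)\rd\mu\le\int|\partial_ig|^2\rd\mu$. For $i\le d$, with $y=x+h\e^i$,
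\[
\int\Var_i(g)\rd\mu=\frac12\int\!\!\int_\R(g_y-g_x)^2\phi_x\phi_y\;
\phi_1(x^i)\phi_1(x^i+h)\rd h\rd x ,
\]
and $\phi_1(x^i)\phi_1(x^i+h)\le e^{-h^2/8}\le CJ(x,y)$. So the sum of the two integrals
in \eqref{eq:picone} is at least $c\Var_\mu(g)$.
\end{proof}

\begin{proposition}\label{prop:near}
For every $R\ge1$ there is $c_R=c_R(d,n,\alpha,\kappa)>0$ such that, for all $t>0$,
\[
p_t(x,y)\ge c_Rt^{-\nu}\qquad\text{for almost all $(x,y)$ with }\rho(x-y)\le R\sqrt t .
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $R$. By scaling and translation, it suffices to show
that $\la f_1,P_1f_2\ra\ge c$ for all bounded probability densities $f_1,f_2$ supported in
$U(0,2R)$.

Let $f$ be such a density and let $\frac14\le t\le\frac12$. Then $\int P_tf\rd x=1$ by
Lemma \ref{lem:cons}, and $P_tf\le C_1w$ by Theorem \ref{thm:upper} and \eqref{eq:w}. Fix
$\eta>0$ with $\int(\eta\wedge C_1w)\rd x\le\frac12$, and let $S_t=\{P_tf>\eta\}$. Then
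$\frac12\le\int_{S_t}P_tf\rd x\le C_1|S_t|$, and $S_t$ lies in the fixed bounded set
$\{C_1w>\eta\}$. Hence $\mu(S_t)\ge c$.

For $\eps>0$ put $u_t=P_tf+\eps$, $g_t=\log(u_t/\phi)$ and $G(t)=\int g_t\rd\mu$. The map
$t\mapsto P_tf$ is $C^1$ in $L^2$, and $\log(\cdot+\eps)$ has bounded first and second
derivatives on $[0,\infty)$. So $G$ is $C^1$. Since $g_t\ge\log\eta$ on $S_t$, Lemma
\ref{lem:log} gives
\[
G'(t)=-\cE(u_t,\phi^2/u_t)\ge c\int\big(g_t-G(t)\big)^2\rd\mu-C_2
\ge c_1\big(\log\eta-G(t)\big)_+^2-C_2 .
\]
Thus $H(t)=\log\eta-G(t)-C_2t$ satisfies $H'\le-c_1H_+^2$ on $[\frac14,\frac12]$. If
$H(\frac12)>0$, then $H>0$ and $(1/H)'\ge c_1$ on this interval, so that
$H(\frac12)\le4/c_1$. In either case $G(\frac12)\ge-C$. As $\log\phi\in L^1(\mu)$, we
conclude that
\[
\int\log(P_{1/2}f+\eps)\rd\mu\ge-C ,
\]
with $C$ independent of $f$ and $\eps$. We add these bounds for $f_1$ and $f_2$ and apply
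Jensen's inequality to get $\int(P_{1/2}f_1+\eps)(P_{1/2}f_2+\eps)\rd\mu\ge e^{-2C}$. Let
$\eps\to0$. Since $\phi\le1$,
\[
\la f_1,P_1f_2\ra=\la P_{1/2}f_1,P_{1/2}f_2\ra\ge e^{-2C}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:holder}
There is $\gamma=\gamma(d,n,\alpha,\kappa)\in(0,1]$ such that, for $\|f\|_\infty\le1$ and
$t>0$,
\[
|P_tf(x)-P_tf(y)|\le3\big(\rho(x-y)/\sqrt t\,\big)^\gamma\qquad\text{for almost all }(x,y).
\]
\end{lemma}

\begin{proof}
Let $r>0$. By Lemma \ref{lem:cons}, Proposition \ref{prop:near} and Theorem
\ref{thm:upper}, for almost every $x$ the function $p_{r^2}(x,\cdot)$ is a probability
density with
\[
p_{r^2}(x,\cdot)\ge cr^{-2\nu}\ \text{ on }U(x,2r),\qquad
\int p_{r^2}(x,z)\rho(z-x)\rd z\le Cr .
\]
The moment is finite because $\int|s|^{\alpha/2}\omega(s)\rd s<\infty$. Let $x,y$ be two
such points with $\rho(x-y)\le r$, and let $m$ be the uniform probability density on
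$U(x,r)$. With a constant $\theta\in(0,\frac12]$ we can write
\[
p_{r^2}(x,\cdot)=\theta m+(1-\theta)a,\qquad p_{r^2}(y,\cdot)=\theta m+(1-\theta)b,
\]
where $a\le2p_{r^2}(x,\cdot)$ and $b\le2p_{r^2}(y,\cdot)$ are probability densities. By
subadditivity of $\rho$,
\begin{equation}\label{eq:moment}
\iint\big(r+\rho(z_1-z_2)\big)a(z_1)b(z_2)\rd z_1\rd z_2\le C_3r .
\end{equation}
Choose $\gamma\in(0,1]$ so small that $\tau=(1-\theta)(\sqrt2\,C_3)^\gamma<1$.

Fix $\eps>0$ and define
\[
\osc(t,r)=\esssup_{\rho(x-y)\le r}|P_tf(x)-P_tf(y)|,\qquad
M=\sup_{t>0,\ r\ge\eps\sqrt t}\Big(\frac{\sqrt t}r\Big)^\gamma\osc(t,r).
\]
Then $M\le2\eps^{-\gamma}<\infty$. Pairs $(t,r)$ with $r^2\ge t/2$ contribute at most $3$
to the supremum. If $\eps^2t\le r^2<t/2$, then $v=P_{t-r^2}f$ satisfies, by the definition
of $M$,
\[
|v(z_1)-v(z_2)|\le M\Big(\frac{r+\rho(z_1-z_2)}{\sqrt{t/2}}\Big)^\gamma
\qquad\text{for almost all }(z_1,z_2).
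\]
Now $P_tf=P_{r^2}v$. So Jensen's inequality and \eqref{eq:moment} give, for almost all
$(x,y)$ with $\rho(x-y)\le r$,
\[
|P_tf(x)-P_tf(y)|\le(1-\theta)\iint|v(z_1)-v(z_2)|\,a(z_1)b(z_2)\rd z_1\rd z_2
\le\tau M\Big(\frac r{\sqrt t}\Big)^\gamma .
\]
Hence $M\le\max\{3,\tau M\}$, that is, $M\le3$. Since $\eps$ was arbitrary, the lemma
follows.
\end{proof}

\begin{proposition}\label{prop:feller}
The kernel $p_t(x,y)$ has a version that is continuous in $(t,x,y)$. This version is the
transition density of a conservative Hunt process associated with $(\cE,\cF)$ that can be
started at every point.
\end{proposition}

\begin{proof}
By mollification, the function $P_tf$ in Lemma \ref{lem:holder} has a continuous version,
which satisfies the same estimate everywhere. Fix $s>0$. By Theorem \ref{thm:upper},
$P_{s/2}$ is bounded from $L^2$ to $L^\infty$. Hence $P_s=P_{s/2}P_{s/2}$ maps $L^2$
boundedly into a space of bounded H\"older continuous functions. By the Riesz
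representation theorem, $P_sf(x)=\la\zeta_x,f\ra$ with a continuous map
$x\mapsto\zeta_x\in L^2$. For $f\in C_c$, the symmetry of $P_s$ gives
$\int f(x)\zeta_x\rd x=P_sf$. Therefore
\[
p_t(x,y)=\la P_{t-2s}\zeta_x,\zeta_y\ra,\qquad t>2s,
\]
is a jointly continuous kernel of $P_t$. Being continuous, it does not depend on $s$.

For this version, Theorem \ref{thm:upper} and Proposition \ref{prop:near} hold at every
point. By the upper bound and dominated convergence, so do the identity
$\int p_t(x,y)\rd y=1$ and the Chapman--Kolmogorov equation. For the same reason, $P_t$
preserves the space of continuous functions vanishing at infinity. For $f$ in this space,
\[
|P_tf(x)-f(x)|\le C\int|f(x+\delta_tz)-f(x)|\,w(z)\rd z\longrightarrow0
\qquad(t\to0)
\]
uniformly in $x$. Thus $(P_t)$ is a conservative Feller semigroup, and hence the transition
semigroup of a conservative Hunt process on $\R^{d+n}$.
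\end{proof}

\section{Off-diagonal lower bound}\label{sec:lower}

From now on $p_t$ is the continuous kernel. By Lemmas \ref{lem:q} and \ref{lem:cons} there
is a constant $R\ge3$ such that
\begin{equation}\label{eq:stay}
Q_s\one_{U(x,R)}\ge\tfrac12\one_{U(x,3)}\quad\text{a.e.}\qquad
\text{for all }x\in\R^{d+n},\ \tfrac13\le s\le\tfrac23 .
\end{equation}
Set $\Pi(x,y)=\la\one_{U(x,R)},P_1\one_{U(y,R)}\ra$.

\begin{lemma}\label{lem:moves}
{\rm(i)} If $y=x+h\e^i$ with $i\le d$, then $\Pi(x,y)\ge c\,\omega(h)$.

{\rm(ii)} If $x'=y'$, then $\Pi(x,y)\ge c\exp(-C|\wt x-\wt y|^2)$.
\end{lemma}

\begin{proof}
(i) By symmetry we may assume $h\ge0$. If $z\in U(x,1)$ and $h+1<a<h+2$, then
$z+a\e^i\in U(y,3)$. Hence $K\one_{U(y,3)}\ge c\,\omega(h)$ on $U(x,1)$. Keeping only the
term $k=1$ in \eqref{eq:dyson} and using \eqref{eq:stay}, we find
\begin{align*}
\Pi(x,y)&\ge e^{-\lambda}\int_{1/3}^{2/3}\la Q_s\one_{U(x,R)},KQ_{1-s}\one_{U(y,R)}\ra\rd s\\
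&\ge c\,\la\one_{U(x,1)},K\one_{U(y,3)}\ra\ge c\,\omega(h).
\end{align*}

(ii) Let $k=\lfloor|\wt x-\wt y|^2\rfloor+1$ and $U_j=U\big(x+\frac jk(y-x),k^{-1/2}\big)$
for $0\le j\le k$. Points of consecutive balls are at $\rho$-distance at most $3k^{-1/2}$.
So $p_{1/k}\ge ck^\nu$ on $U_{j-1}\times U_j$ by Proposition \ref{prop:near}. We write
$P_1=(P_{1/k})^k$ and restrict the integrations to $U_0\times\dots\times U_k$. Since
$|U_j|=ck^{-\nu}$, this gives
\[
\Pi(x,y)\ge(ck^\nu)^k(ck^{-\nu})^{k+1}\ge e^{-Ck}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After Theorem \ref{thm:upper} and Proposition \ref{prop:feller}, only the lower bound
remains. Put $z_0=x$, $z_j=z_{j-1}+(y^j-x^j)\e^j$ for $1\le j\le d$, and $z_{d+1}=y$. Let
$V_j=U(z_j,R)$. By Proposition \ref{prop:near}, $p_1\ge c$ on each $V_j\times V_j$.
Consequently $p_1(\cdot,y)\ge c\one_{V_{d+1}}$ and
\[
P_2\one_{V_j}=P_1(P_1\one_{V_j})\ge c\,\Pi(z_{j-1},z_j)\,\one_{V_{j-1}},
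\qquad 1\le j\le d+1,
\]
at every point. We apply this for $j=d+1,d,\dots,1$ and use Lemma \ref{lem:moves}:
\[
p_{2d+3}(x,y)\ge c\prod_{j=1}^{d+1}\Pi(z_{j-1},z_j)
\ge c\,\exp\big(-C|\wt x-\wt y|^2\big)\prod_{i=1}^d\omega(x^i-y^i).
\]
This is the lower bound in \eqref{eq:main} at time $2d+3$. By \eqref{eq:scaling} it holds
at all times.
\end{proof}

\begin{remark}\label{rem:blocks}
Suppose that for $i\le d$ the coordinate $x^i$ ranges over $\R^{m_i}$, and that jumps of
this coordinate by $h\in\R^{m_i}$ have an intensity comparable to $|h|^{-m_i-\alpha_i}$,
where $\alpha_i\in(0,2)$. Put $\nu=\sum_im_i/\alpha_i+n/2$ and
$\rho(x)=\sum_{i\le d}|x^i|^{\alpha_i/2}+|\wt x|$, and let $\delta_t$ multiply $x^i$ by
$t^{1/\alpha_i}$. In $w$, use the factor $(1+|x^i|)^{-m_i-\alpha_i}$ for $i\le d$ and
$(1+|x^i|)^{-2}$ for $i>d$. In Lemma \ref{lem:log}, take the variances block by block. In
Lemma \ref{lem:moves}(i), replace the interval $(h+1,h+2)$ by the ball of radius $\frac12$
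whose centre has length $|h|+\frac32$ and the direction of $h$ (any direction if $h=0$).
With these substitutions the same proof gives Theorem \ref{thm:main} with
\[
\Phi_t(z)=t^{-\nu}\prod_{i=1}^d\Big(1\wedge\frac{t^{1/\alpha_i}}{|z^i|}\Big)^{m_i+\alpha_i}.
\]
The case of a single block is \cite[Theorem 1.2]{KaKa21}.
\end{remark}

\begin{thebibliography}{CKKW21}

\bibitem[Aro68]{Aro68} D.~G. Aronson, \emph{Non-negative solutions of linear parabolic
equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 607--694.

\bibitem[BBCK09]{BBCK09} M.~T. Barlow, R.~F. Bass, Z.-Q. Chen and M. Kassmann,
\emph{Non-local Dirichlet forms and symmetric jump processes}, Trans. Amer. Math. Soc.
\textbf{361} (2009), 1963--1999.

\bibitem[BGK09]{BGK09} M.~T. Barlow, A. Grigor'yan and T. Kumagai, \emph{Heat kernel upper
bounds for jump processes and the first exit time}, J. Reine Angew. Math. \textbf{626}
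(2009), 135--157.

\bibitem[BL02]{BaLe02} R.~F. Bass and D.~A. Levin, \emph{Transition probabilities for
symmetric jump processes}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2933--2953.

\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration
Inequalities}, Oxford University Press, 2013.

\bibitem[CKS87]{CKS87} E.~A. Carlen, S. Kusuoka and D.~W. Stroock, \emph{Upper bounds for
symmetric Markov transition functions}, Ann. Inst. H. Poincar\'e Probab. Statist.
\textbf{23} (1987), 245--287.

\bibitem[CKW19]{CKW19} J. Chaker, M. Kassmann and M. Weidner, \emph{Robust H\"older
estimates for parabolic nonlocal operators}, arXiv preprint, first version 2019.

\bibitem[CKKW21]{CKKW21} Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang, \emph{Heat kernel
upper bounds for symmetric Markov semigroups}, J. Funct. Anal. \textbf{281} (2021);
arXiv:2010.05414.

\bibitem[CK03]{ChKu03} Z.-Q. Chen and T. Kumagai, \emph{Heat kernel estimates for
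stable-like processes on $d$-sets}, Stochastic Process. Appl. \textbf{108} (2003), 27--62.

\bibitem[FS86]{FaSt86} E.~B. Fabes and D.~W. Stroock, \emph{A new proof of Moser's
parabolic Harnack inequality using the old ideas of Nash}, Arch. Rational Mech. Anal.
\textbf{96} (1986), 327--338.

\bibitem[Gaf59]{Gaf59} M.~P. Gaffney, \emph{The conservation property of the heat equation
on Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{12} (1959), 1--11.

\bibitem[KS17]{KaSz17} K. Kaleta and P. Sztonyk, \emph{Small-time sharp bounds for kernels
of convolution semigroups}, J. Anal. Math. \textbf{132} (2017), 355--394.

\bibitem[KK21]{KaKa21} J. Kang and M. Kassmann, \emph{Heat kernel estimates for Markov
processes of direction-dependent type}, arXiv preprint, first version June 2021.

\bibitem[KKK22]{KKK22} M. Kassmann, K.-Y. Kim and T. Kumagai, \emph{Heat kernel bounds for
nonlocal operators with singular kernels}, J. Math. Pures Appl. \textbf{164} (2022), 1--26;
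arXiv:1910.04242.

\bibitem[KW22]{KiWa22} K.-Y. Kim and L. Wang, \emph{Heat kernel bounds for a large class of
Markov process with singular jump}, Stochastic Process. Appl. \textbf{145} (2022),
165--203; arXiv:2006.14111.

\bibitem[Mey75]{Mey75} P.-A. Meyer, \emph{Renaissance, recollements, m\'elanges,
ralentissement de processus de Markov}, Ann. Inst. Fourier \textbf{25} (1975), 465--497.

\bibitem[Nas58]{Nas58} J. Nash, \emph{Continuity of solutions of parabolic and elliptic
equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem[Phi53]{Phi53} R.~S. Phillips, \emph{Perturbation theory for semi-groups of linear
operators}, Trans. Amer. Math. Soc. \textbf{74} (1953), 199--221.

\bibitem[Xu13]{Xu13} F. Xu, \emph{A class of singular symmetric Markov processes},
Potential Anal. \textbf{38} (2013), 207--232.

\end{thebibliography}

\end{document}
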